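\documentclass[submission, Phys]{SciPost}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kT}{k_\mathrm{B}T}
\begin{document}

\begin{center}{\Large \textbf{
Classical Casimir free energy for any number of Drude spheres:
A closed-path approach
}}\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We obtain the exact classical Casimir free energy of $N$ Drude spheres with arbitrary
radii and positions. Every scattering path contributes an explicit algebraic function of
the geometry, and a binomially weighted sum over paths converges for all disjoint
configurations with an explicit error bound. The known two-sphere solution is the case
$N=2$, and the result extends to spheres of finite permittivity. For a cluster close to
contact, we determine all singular terms of the free energy and of the forces. They are
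controlled by the spanning trees of the contact graph. In particular, the non-additive
part of the free energy diverges if and only if this graph contains a cycle.
}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents\thispagestyle{fancy}
\noindent\rule{\textwidth}{1pt}
\vspace{10pt}

\section{Introduction}

Bodies separated by more than the thermal wavelength $\hbar c/\kT$ interact mainly
through thermal fluctuations of the electromagnetic field. Their Casimir free energy is
then given by the zero-frequency Matsubara term and is proportional to the temperature
\cite{Feinberg2001}. This classical limit is one of the few settings in which curved
bodies can be treated exactly. Bimonte and Emig solved the problems of two Dirichlet
spheres and of a Drude sphere facing a plane \cite{BimonteEmig2012}. Two equal Drude
spheres were treated in \cite{Zhao2013}, and Schoger and Ingold found the solution for
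two Drude spheres of arbitrary radii \cite{SchogerIngold2021}. Later work addressed two
dielectric spheres in salted water \cite{Schoger2022}.

Colloidal aggregates, however, contain more than two particles, and Casimir interactions
are not additive. The scattering approach applies to any number of bodies
\cite{Emig2007,Rahi2009}, but for several spheres it has been evaluated by multipole
expansions or numerically \cite{Bulgac2006,Babington2009,Varela2011}. Such calculations
become difficult for narrow gaps. We are not aware of an exact solution for three or
more Drude spheres, for which there is no analogue of bispherical coordinates.

Several earlier ideas are relevant to this problem. Fosco, Lombardo and Mazzitelli showed
that the free energies of isolated and grounded conductors differ by the logarithm of the
determinant of the capacitance matrix \cite{Fosco2016}. Determinants built from inversions
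in spheres are known to give Selberg zeta functions \cite{GLZ2004}. These functions
also describe the conformal Laplacian on closed conformally flat manifolds
\cite{Guillarmou2009}, a fact recently used for a free scalar field by Jia \cite{Jia2026}.
Schaden showed that irreducible many-body Casimir energies of a Dirichlet field remain
finite unless all bodies involved share a point \cite{Schaden2011}. Finally, Qin, Krapf
and Witten decomposed the capacitance matrix of a tight cluster into a logarithmically
divergent graph Laplacian and a regular part, which they computed numerically
\cite{Qin2016}.

Here, we replace the round trips of \cite{SchogerIngold2021} by closed paths between $N$
spheres and evaluate each of them exactly. Unlike for two spheres, the sum over paths
diverges in general. A bound on the spectrum of the scattering operator allows us to resum
it for every configuration. We then prove estimates for the many-body terms which hold
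uniformly in the gaps and which also control the forces. They show that Drude spheres, in
contrast to Dirichlet spheres, can have a divergent non-additive interaction at contact.

The scattering operator and its spectral bounds are introduced in
Section~\ref{sec:scattering}. Section~\ref{sec:scalar} solves the scalar problem. In
Section~\ref{sec:Drude}, we remove the monopoles and arrive at our main result
\eqref{eq:main}, which we compare with known limits and extend to dielectric spheres.
Section~\ref{sec:short} treats clusters close to contact, and the estimates needed there
are proved in the appendix.

\section{Classical Casimir free energy within the scattering approach}
\label{sec:scattering}

Consider $N\geq2$ disjoint closed balls $B_i$ with surfaces $S_i$, centres $\mathbf c_i$
and radii $R_i$. The distance between two centres is
$\mathcal L_{ij}=R_i+R_j+L_{ij}$, where $L_{ij}>0$ is the gap. We will use the parameters
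\begin{equation}
\label{eq:geometry}
y_{ij}=\cosh\mu_{ij}=\frac{\mathcal L_{ij}^2-R_i^2-R_j^2}{2R_iR_j}\,,\qquad
\kappa=\min_{i\neq j}\frac{L_{ij}}{\mathcal L_{ij}}\,.
\end{equation}

At zero frequency, only the electric multipoles of a Drude sphere scatter. They do so
like the multipoles $\ell\geq1$ of a scalar potential on a grounded sphere
\cite{BimonteEmig2012,SchogerIngold2021}. We therefore work with potentials which vanish
at infinity and have finite energy with respect to the scalar product
\begin{equation}
\langle u,v\rangle=\frac1{4\pi}\int\mathrm d^3x\,\nabla u\cdot\nabla v\,.
\end{equation}
Let $\mathcal H_i$ be the subspace of potentials generated by charges on $S_i$. If
$u\in\mathcal H_i$ has the surface charge density $\varsigma$, then
$\langle u,v\rangle=\int_{S_i}\varsigma v\,\mathrm dS$. Hence, the orthogonal projection
$P_iv$ of $v$ onto $\mathcal H_i$ is the element of $\mathcal H_i$ which agrees with $v$
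on $S_i$. If $v$ is harmonic in $B_i$, it is given outside $B_i$ by the Kelvin transform
\begin{equation}
\label{eq:Kelvin}
(P_iv)(\mathbf x)=|\sigma_i'(\mathbf x)|^{1/2}\,v(\sigma_i\mathbf x)\,,\qquad
\sigma_i\mathbf x=\mathbf c_i+R_i^2\frac{\mathbf x-\mathbf c_i}{|\mathbf x-\mathbf c_i|^2}\,,
\end{equation}
where $|\sigma_i'|=R_i^2/|\mathbf x-\mathbf c_i|^2$ is the local scale factor of the
inversion $\sigma_i$. An incident multipole $r^\ell Y_{\ell m}$ is thus turned into
$R_i^{2\ell+1}r^{-\ell-1}Y_{\ell m}$, which up to the sign is the field reflected by a
grounded sphere.

We define a self-adjoint operator $\mathcal K$ on $\bigoplus_i\mathcal H_i$ by the blocks
$\mathcal K_{ij}=P_i|_{\mathcal H_j}$ for $i\neq j$ and $\mathcal K_{ii}=0$. It is of trace
class, because the elements of $\mathcal H_j$ are harmonic in a ball larger than $B_i$,
so that their multipole coefficients around $\mathbf c_i$ decay geometrically. Let
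$\Pi$ be the projector which removes the monopole on each sphere. The $N$-body
scattering formula \cite{Emig2007,Rahi2009} for a scalar field with Dirichlet (D)
boundary conditions and for Drude spheres then reads
\begin{equation}
\label{eq:start}
\mathcal F_{(\mathrm D)}=\frac{\kT}2\log D\,,\quad D=\det(1+\mathcal K)\,,\qquad
\mathcal F=\frac{\kT}2\log\det(1+\Pi\mathcal K\Pi)\,.
\end{equation}
For $N=2$, these are the round-trip determinants studied in \cite{SchogerIngold2021}.

All our convergence statements rest on the operator inequality
\begin{equation}
\label{eq:spectrum}
\kappa\leq1+\mathcal K\leq N\,.
\end{equation}
For $f=(f_1,\ldots,f_N)$, we have $\langle f,(1+\mathcal K)f\rangle=\|\sum_if_i\|^2$, and
the upper bound follows from the Cauchy--Schwarz inequality. For the lower bound, note
that the balls enlarged to the radii $R_i/(1-\kappa)$ still have disjoint interiors. Let
$v$ equal $f_i$ in $B_i$, be harmonic in the added shells and vanish elsewhere. Compared
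with $f_i$, the energy of a multipole of order $\ell$ is increased by the factor
$[1-(1-\kappa)^{2\ell+1}]^{-1}\leq1/\kappa$, so that $\|v\|^2\leq\|f\|^2/\kappa$. Since
$P_iv=f_i$, we obtain
\begin{equation}
\|f\|^2=\Big\langle\sum_if_i,v\Big\rangle
\leq\kappa^{-1/2}\,\Big\|\sum_if_i\Big\|\,\|f\|\,,
\end{equation}
which proves \eqref{eq:spectrum}.

\section{Scalar field with Dirichlet boundary conditions}
\label{sec:scalar}

A path of length $n$ is a sequence $w=(i_1,\ldots,i_n)$ of sphere labels with
$i_k\neq i_{k+1}$. We call it closed if also $i_n\neq i_1$, so that it can be repeated,
and denote the set of closed paths by $\mathcal W_n$. Then
\begin{equation}
\label{eq:traces}
\tr\mathcal K^n=\sum_{w\in\mathcal W_n}\chi_w\,,\qquad
\chi_w=\tr\left(\mathcal K_{i_1i_2}\mathcal K_{i_2i_3}\cdots\mathcal K_{i_ni_1}\right).
\end{equation}

According to \eqref{eq:Kelvin}, the product in \eqref{eq:traces} acts on harmonic
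functions outside $B_{i_1}$ as
\begin{equation}
\label{eq:composition}
u\mapsto|\sigma_w'|^{1/2}\,u\circ\sigma_w\,,\qquad
\sigma_w=\sigma_{i_n}\circ\cdots\circ\sigma_{i_1}\,.
\end{equation}
The M\"obius map $\sigma_w$ sends the closed exterior of $B_{i_1}$, including infinity,
into $B_{i_n}$ and thus into its own interior. By Brouwer's theorem, it has a fixed point
there. Applying the same argument to $\sigma_w^{-1}$ gives a second fixed point inside
$B_{i_1}$. We move these two points to the origin and to infinity by a M\"obius map and
transform harmonic functions as in \eqref{eq:composition}. The exterior of $B_{i_1}$
becomes a ball containing the origin. The map $\sigma_w$ becomes
$\mathbf x\mapsto q_w\mathsf U_w\mathbf x$ with $0<q_w<1$ and an orthogonal matrix
$\mathsf U_w$, whose eigenvalues are $\eta_w=(-1)^n$ and $e^{\pm i\theta_w}$.

In this frame, \eqref{eq:composition} reads
$u(\mathbf x)\mapsto q_w^{1/2}u(q_w\mathsf U_w\mathbf x)$. The solid harmonics are
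eigenfunctions with the eigenvalues
\begin{equation}
\label{eq:eigenvalues}
\eta_w^{\ell+m}e^{im\theta_w}q_w^{\ell+1/2}\,,\qquad\ell\geq0\,,\quad|m|\leq\ell\,.
\end{equation}
The harmonic polynomials of degree at most $\ell$ form an increasing sequence of
invariant subspaces. Their union is dense, since the transported norm is equivalent to
the energy norm on the new ball. The trace is therefore the sum of the eigenvalues
\eqref{eq:eigenvalues},
\begin{equation}
\label{eq:chi}
\chi_w=\frac{q_w^{-1/2}+\eta_wq_w^{1/2}}{q_w^{-1}+q_w-2\cos\theta_w}>0\,.
\end{equation}

There is no need to locate the fixed points. We equip five-dimensional space with the
Lorentzian form
$(a,\mathbf x,b)\cdot(a',\mathbf x',b')=\mathbf x\cdot\mathbf x'-(ab'+ba')/2$ and
associate with each sphere a unit vector and a reflection,
\begin{equation}
\label{eq:Lorentz}
n_i=\frac1{R_i}\left(1,\mathbf c_i,|\mathbf c_i|^2-R_i^2\right),\qquad
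\Lambda_iv=v-2(n_i\cdot v)\,n_i\,.
\end{equation}
One has $n_i\cdot n_j=-y_{ij}$ for $i\neq j$. With
$\widehat{\mathbf x}=(1,\mathbf x,|\mathbf x|^2)$ and $e_5=(0,\mathbf 0,1)$, direct
substitution gives
\begin{equation}
\label{eq:action}
\Lambda_i\widehat{\mathbf x}=\frac{|\mathbf x-\mathbf c_i|^2}{R_i^2}\,
\widehat{\sigma_i\mathbf x}\,,\qquad
\Lambda_ie_5=\frac{\widehat{\mathbf c}_i}{R_i^2}\,.
\end{equation}
Hence, the $5\times5$ matrix $\Lambda_w=\Lambda_{i_1}\cdots\Lambda_{i_n}$ represents
$\sigma_w^{-1}$ and has the eigenvalues $q_w^{\pm1}$, $\eta_w$ and $e^{\pm i\theta_w}$.
Expressing \eqref{eq:chi} through its first two traces, we find
\begin{equation}
\label{eq:chi_algebraic}
\chi_w=\frac1{s_w}\left(\frac{t_w+s_w}2+2\eta_w\right)^{1/2},\qquad
t_w=\tr\Lambda_w-\eta_w\,,\quad
s_w=\left(2\tr\Lambda_w^2+6-t_w^2\right)^{1/2}.
\end{equation}
The traces are polynomials in the $y_{ij}$, so that $\chi_w$ is an algebraic function of
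these parameters alone. If a path involves at most three spheres, $\Lambda_w$ fixes a
subspace of dimension at least two, and $\theta_w=0$.

For a single round trip $w=(i,j)$, we obtain $q_w=e^{-2\mu_{ij}}$. As
$\mathcal K_{ji}=\mathcal K_{ij}^\dagger$, the singular values of $\mathcal K_{ij}$ are
$e^{-(\ell+1/2)\mu_{ij}}$ with multiplicity $2\ell+1$. The operator norm and the trace
norm of $\mathcal K$ thus satisfy
\begin{equation}
\label{eq:norms}
\|\mathcal K\|\leq\max_i\sum_{j\neq i}e^{-\mu_{ij}/2}\,,\qquad
\|\mathcal K\|_1\leq\Xi=\sum_{i\neq j}\frac{\cosh(\mu_{ij}/2)}{2\sinh^2(\mu_{ij}/2)}\,.
\end{equation}

If $\|\mathcal K\|<1$, the Mercator series of $\log D$ converges absolutely. Each closed
path is a repetition of a primitive one, and
$q_w^{1/2}\leq\max_{i\neq j}\|\mathcal K_{ij}\|^2<1$ uniformly in $w$. We may therefore sum
over repetitions first and find
\begin{equation}
\label{eq:product}
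D=\prod_{w\ \mathrm{primitive}}\ \prod_{\ell=0}^\infty\ \prod_{m=-\ell}^{\ell}
\left(1-\eta_w^{\ell+m+1}e^{im\theta_w}q_w^{\ell+1/2}\right),
\end{equation}
where cyclic shifts of a path are identified. Since
$\chi_w=(q_w^{1/2}-q_w^{5/2})/\det(1-q_w\mathsf U_w)$, this is a quotient of two Selberg
zeta values. It is the counterpart, for a domain with boundary, of the formulae in
\cite{Guillarmou2009,Jia2026}.

The condition $\|\mathcal K\|<1$ always holds for two spheres, but it can fail for more.
For four equal spheres on a regular tetrahedron with edge $\mathcal L$, the monopole block
of $\mathcal K$ has the eigenvalue $3R/\mathcal L$. The Mercator series then diverges for
$\mathcal L<3R$. To cover all configurations, we use Euler summation \cite{Hardy1949} and
expand in
\begin{equation}
\mathcal B=1-\frac{1+\mathcal K}N\,,\qquad 0\leq\mathcal B\leq1-\frac\kappa N\,,
\end{equation}
where the bounds follow from \eqref{eq:spectrum}. With $\mathcal B_0=1-1/N$, we have
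\begin{equation}
\label{eq:Euler}
\log D=\sum_{k=1}^\infty\frac1k\tr\left(\mathcal B_0^k-\mathcal B^k\right).
\end{equation}
Telescoping the difference gives
$\|\mathcal B_0^k-\mathcal B^k\|_1\leq k(1-\kappa/N)^{k-1}\Xi/N$. The terms with $k>M$
therefore contribute at most $(\Xi/\kappa)(1-\kappa/N)^M$.

In the terms with $k\leq M$, we expand $\mathcal B^k=(\mathcal B_0-\mathcal K/N)^k$ and use
$\frac1k\binom kn=\frac1n\binom{k-1}{n-1}$. The paths of length $n$ then acquire the weight
\begin{equation}
\label{eq:weights}
\omega_{n,M}=\sum_{k=n}^M\binom{k-1}{n-1}\frac1{N^n}\left(1-\frac1N\right)^{k-n},
\end{equation}
which is the probability of at least $n$ successes in $M$ trials with success probability
$1/N$. For every configuration of disjoint spheres, we thus obtain
\begin{equation}
\label{eq:Dirichlet}
\mathcal F_{(\mathrm D)}=-\frac{\kT}2\lim_{M\to\infty}\sum_{n=2}^M\frac{(-1)^n}n\,
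\omega_{n,M}\sum_{w\in\mathcal W_n}\chi_w\,.
\end{equation}
Whenever the unweighted series converges, the weights may be replaced by one.

\section{Electromagnetic case for $N$ general Drude spheres}
\label{sec:Drude}

\subsection{Monopole contributions and the capacitance matrix}

The monopole on sphere $i$ is the potential
$\phi_i=R_i/\max(R_i,|\mathbf x-\mathbf c_i|)$ with $\|\phi_i\|^2=R_i$. It equals one on
$S_i$, so that $\langle\phi_i,u\rangle$ is the total charge of $u\in\mathcal H_i$. Taking
the Schur complement with respect to the range of $\Pi$, we get
\begin{equation}
\label{eq:Schur}
\det(1+\Pi\mathcal K\Pi)=D\det\widehat{\mathbf C}\,,\qquad
\widehat C_{ij}=\frac{C_{ij}}{\sqrt{R_iR_j}}\,,\qquad
C_{ij}=\langle\phi_i,(1+\mathcal K)^{-1}\phi_j\rangle\,.
\end{equation}
The equation $(1+\mathcal K)f=\phi_j$ states that the total potential $\sum_kf_k$ equals
one on $S_j$ and vanishes on the other spheres. Hence, $\mathbf C$ is the capacitance
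matrix in Gaussian units. Equation \eqref{eq:Schur} is the relation of \cite{Fosco2016},
normalized such that the free energy vanishes at infinite separation. From
\eqref{eq:spectrum}, we also have $\widehat{\mathbf C}\geq1/N$.

\subsection{Image charges along open paths}

The inverse in \eqref{eq:Schur} can be expanded in the same operator $\mathcal B$ as before,
\begin{equation}
\label{eq:inverse}
(1+\mathcal K)^{-1}=\frac1N\sum_{k=0}^{M-1}\mathcal B^k+\mathcal B^M(1+\mathcal K)^{-1}\,,\qquad
\frac1N\sum_{k=0}^{M-1}\mathcal B^k=\sum_{n=1}^M\omega_{n,M}(-\mathcal K)^{n-1}\,.
\end{equation}
The remainder lies between $0$ and $\kappa^{-1}(1-\kappa/N)^M$. Denoting the set of all
paths of length $n$ with $i_1=i$ and $i_n=j$ by $\mathcal W_n^{ij}$, we have
\begin{equation}
\langle\phi_i,\mathcal K^{n-1}\phi_j\rangle=\sum_{w\in\mathcal W_n^{ij}}Q_w\,.
\end{equation}
Here, $Q_w$ is the modulus of the image charge obtained by placing a charge $R_j$ at
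$\mathbf c_j$ and reflecting it successively in the spheres $i_{n-1},\ldots,i_1$.

A reflection in sphere $i$ turns a charge of modulus $Q$ at $\mathbf x$ into one of modulus
$QR_i/|\mathbf x-\mathbf c_i|$ at $\sigma_i\mathbf x$. By \eqref{eq:action}, this is the
action of $\Lambda_i$ on the vector $Q^{-2}\widehat{\mathbf x}$, and the initial charge
corresponds to $\Lambda_je_5$. Therefore, $Q_w$ is determined by a single matrix element,
\begin{equation}
\label{eq:Q}
Q_w=\left[(\Lambda_w)_{15}\right]^{-1/2}.
\end{equation}

\subsection{Casimir free energy for $N$ Drude spheres and limiting cases}

Collecting \eqref{eq:Dirichlet}--\eqref{eq:Q}, we arrive at our main result. For any
number of disjoint Drude spheres with arbitrary radii and positions, the classical Casimir
free energy is $\mathcal F=\lim_{M\to\infty}\mathcal F^{(M)}$ with
\begin{equation}
\label{eq:main}
\begin{aligned}
\mathcal F^{(M)}=\frac{\kT}2\Bigg\{&-\sum_{n=2}^M\frac{(-1)^n}n\,\omega_{n,M}
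\sum_{w\in\mathcal W_n}\chi_w\\
&+\log\det\Bigg[\sum_{n=1}^M(-1)^{n-1}\omega_{n,M}\sum_{w\in\mathcal W_n^{ij}}
\frac{Q_w}{\sqrt{R_iR_j}}\Bigg]_{i,j=1}^N\Bigg\}\,,
\end{aligned}
\end{equation}
where $\chi_w$, $\omega_{n,M}$ and $Q_w$ are given by \eqref{eq:chi_algebraic},
\eqref{eq:weights} and \eqref{eq:Q}. The error satisfies
\begin{equation}
\label{eq:error}
\left|\mathcal F-\mathcal F^{(M)}\right|\leq\frac{\kT}2\,\frac{\Xi+N^2}\kappa
\left(1-\frac\kappa N\right)^M.
\end{equation}
The part proportional to $\Xi$ was obtained below \eqref{eq:Euler}. For the other part,
let $\widehat{\mathbf C}^{(M)}$ be the matrix in \eqref{eq:main}. It satisfies
$\widehat{\mathbf C}^{(M)}\geq1/N$ because $\mathcal B\geq0$. Hence,
$0\leq\log\det\widehat{\mathbf C}-\log\det\widehat{\mathbf C}^{(M)}
\leq N\tr(\widehat{\mathbf C}-\widehat{\mathbf C}^{(M)})$, and the bound on the remainder
in \eqref{eq:inverse} applies.

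For $N=2$, the weights can be dropped and all paths alternate. Two closed paths have
length $2r$, each with $q_w=e^{-2r\mu}$. Iterating \eqref{eq:action} gives the open
paths, and we find
\begin{equation}
\label{eq:pair}
\log D_{12}=-\sum_{r=1}^\infty\frac{\cosh(r\mu)}{2r\sinh^2(r\mu)}\,,\qquad
g_{12}=-C_{12}=\frac{R_1R_2}{\mathcal L}\sum_{r=1}^\infty\frac{\sinh\mu}{\sinh(r\mu)}\,,
\end{equation}
together with
\begin{equation}
C_{11}=\sum_{r=0}^\infty\frac{R_1R_2\sinh\mu}{R_2\sinh[(r+1)\mu]+R_1\sinh(r\mu)}
\end{equation}
and the corresponding expression for $C_{22}$. This is the result of Schoger and Ingold
\cite{SchogerIngold2021}.

The shortest path involving three spheres yields
\begin{equation}
\label{eq:chi123}
\chi_{123}=\frac12\left(y_{12}^2+y_{23}^2+y_{31}^2+2y_{12}y_{23}y_{31}-1\right)^{-1/2}.
\end{equation}
It provides a check of the many-body terms. Take three equal spheres on an equilateral
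triangle and set $x=R^2/\mathcal L^2$. Then $\chi_{123}=x^{3/2}(1-3x)^{-1/2}$,
$Q_{12}=Rx^{1/2}$, $Q_{123}=Rx(1-x+x^2)^{-1/2}$ and $Q_{1231}=Rx^{3/2}/(1-x)$. Each
monopole subtraction cuts the closed path open, so that the term with three reflections in
$\mathcal F/\kT$ is
\begin{equation}
\label{eq:ATM}
\frac16\tr(\Pi\mathcal K\Pi)^3
=x^{3/2}\left[\frac1{\sqrt{1-3x}}-\frac3{1-x}+\frac3{\sqrt{1-x+x^2}}-1\right]
=\frac{33}8\frac{R^9}{\mathcal L^9}+\ldots
\end{equation}
The first three orders in the bracket cancel. What remains is the classical form of the
Axilrod--Teller interaction \cite{AxilrodTeller1943},
$3[1+3\cos^3(\pi/3)]R^9/\mathcal L^9$, for particles of polarizability $R^3$.

\subsection{Dielectric spheres}

The path sum also applies to non-magnetic spheres with static permittivities
$1\leq\varepsilon_i<\infty$. The projector $\Pi$ is then replaced by the operator
$\mathcal R$ which multiplies a multipole of order $\ell$ on sphere $i$ by
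\begin{equation}
\label{eq:dielectric_r}
\frac{(\varepsilon_i-1)\ell}{(\varepsilon_i+1)\ell+1}=\int_0^1\mathrm d\nu_i(t)\,t^{\ell+1/2}\,,
\qquad
\mathrm d\nu_i=(1-2\beta_i)\left[\delta(t-1)-\beta_it^{\beta_i-3/2}\right]\mathrm dt\,.
\end{equation}
Here, $\beta_i=1/(\varepsilon_i+1)$ and the delta function carries unit weight. This
representation is the multipole form of the line image of a dielectric sphere
\cite{Lindell1992}.

A factor $t^{\ell+1/2}$ changes $R_i$ in the Kelvin transform \eqref{eq:Kelvin} into
$R_i\sqrt t$. The smaller sphere lies within $B_i$, so that the derivation of
\eqref{eq:chi_algebraic} remains valid. Let $\chi_w(t_1,\ldots,t_n)$ denote
\eqref{eq:chi_algebraic} with the $k$-th factor of $\Lambda_w$ formed with the radius
$R_{i_k}\sqrt{t_k}$. The corresponding operator has a trace norm of at most
$\Xi\prod_kt_k^{1/2}$, which justifies exchanging the trace and the integrals.

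Since $0\leq\mathcal R\leq1$, the operator
$1+\mathcal R^{1/2}\mathcal K\mathcal R^{1/2}
=1-\mathcal R+\mathcal R^{1/2}(1+\mathcal K)\mathcal R^{1/2}$ again obeys the bounds
\eqref{eq:spectrum}. The argument leading to \eqref{eq:Dirichlet} therefore gives
\begin{equation}
\label{eq:dielectric}
\mathcal F=-\frac{\kT}2\lim_{M\to\infty}\sum_{n=2}^M\frac{(-1)^n}n\,\omega_{n,M}
\sum_{w\in\mathcal W_n}\int\mathrm d\nu_{i_1}(t_1)\cdots\mathrm d\nu_{i_n}(t_n)\,
\chi_w(t_1,\ldots,t_n)\,.
\end{equation}
The error bound \eqref{eq:error} holds without the term $N^2$, uniformly in the
permittivities. For $\varepsilon_i\to\infty$, $\mathcal R$ tends to $\Pi$ in norm and the
Drude result is recovered.

\section{Short-distance expansion}
\label{sec:short}

We return to Drude spheres and separate the pair functions \eqref{eq:pair} from the
$N$-body quantities by writing
\begin{equation}
\label{eq:split}
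\log D=\sum_{i<j}\log D_{ij}+\Theta\,,\qquad
\mathbf C=\sum_{i<j}g_{ij}\,\mathbf b_{ij}\mathbf b_{ij}^t+\mathbf Y\,.
\end{equation}
Here, $D_{ij}$ and $g_{ij}$ refer to the pair in the absence of the other spheres. The
vector $\mathbf b_{ij}$ has the entries $1$ and $-1$ at the positions $i$ and $j$ and
vanishes otherwise. In Appendix~\ref{sec:appendix}, we prove the following estimate.
\begin{quote}
If all radii lie in an interval $[r_-,r_+]$ with $r_->0$, the first derivatives of
$\Theta$ and $\mathbf Y$ with respect to the centres and radii are bounded by a constant
which depends only on $N$ and $r_\pm$, however small the gaps are. Moreover,
$\Theta\geq0$.
\end{quote}
Two disjoint configurations whose centres and radii differ by at most a small amount
$\delta$ can be connected through disjoint configurations: one reduces the radii by
$2\delta$, moves the centres, and increases the radii again. The length of this path is
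$\mathcal O(\delta)$. Therefore, $\Theta$ and $\mathbf Y$ are Lipschitz continuous up to
contact.

Now fix a cluster of balls with disjoint interiors. Its touching pairs form the edge set
$E$ of a graph, which we assume to be connected. We consider disjoint configurations
within a distance $\delta\to0$ of this cluster. The gaps $L_e$, $e\in E$, may close at
different rates, and the constants in the error terms depend only on the cluster.

For $e=(i,j)$, let $R_e=R_iR_j/(R_i+R_j)$, so that $\mu_e^2=2L_e/R_e+\mathcal O(L_e^2)$.
The pair functions have the expansions \cite{BimonteEmig2012,SchogerIngold2021}
\begin{align}
\label{eq:pair_D}
\log D_e&=-\frac{\zeta(3)}{2\mu_e^2}+\frac1{12}\log\mu_e+\frac{\log2}6+\zeta'(-1)
+\mathcal O(\mu_e^2)\,,\\
\label{eq:pair_g}
g_e&=\frac{R_iR_j}{\mathcal L_{ij}}\frac{\sinh\mu_e}{\mu_e}
\left[\gamma+\log\frac2{\mu_e}+\mathcal O(\mu_e^2)\right],
\end{align}
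with the Euler--Mascheroni constant $\gamma$. They follow from the Mellin representations
of the sums \eqref{eq:pair} and may thus be differentiated term by term.

The pairs which do not touch contribute smooth functions, which we add to $\Theta$ and
$\mathbf Y$. With the weighted graph Laplacian
$\mathbf L=\sum_{e\in E}g_e\mathbf b_e\mathbf b_e^t$, we then have
\begin{equation}
\label{eq:constants}
\log D=\sum_{e\in E}\log D_e+\Theta_0+\mathcal O(\delta)\,,\qquad
\mathbf C=\mathbf L+\mathbf Y_0+\mathcal O(\delta)\,.
\end{equation}
The constants $\Theta_0$ and $\mathbf Y_0$ are determined by our path sums. Indeed, reduce
the radii of the cluster by $\delta=(\log M)^2/M$, so that $1/\kappa$ and $\Xi$ are
$\mathcal O(1/\delta)$. The truncation errors of \eqref{eq:Euler} and \eqref{eq:inverse} are
then smaller than any power of $1/M$, and \eqref{eq:constants} yields both constants up
to $\mathcal O((\log M)^2/M)$.

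Because $\|\mathbf C^{-1}\|\leq N/\min_iR_i$, the error in $\mathbf C$ changes its
determinant only by a factor $1+\mathcal O(\delta)$. The short-distance expansion thus reads
\begin{equation}
\label{eq:short}
\begin{aligned}
\mathcal F=\frac{\kT}2\Bigg\{&\sum_{e\in E}\left[-\frac{\zeta(3)}{2\mu_e^2}
+\frac1{12}\log\mu_e+\frac{\log2}6+\zeta'(-1)\right]\\
&+\log\frac{\det(\mathbf L+\mathbf Y_0)}{R_1\cdots R_N}+\Theta_0+\mathcal O(\delta)\Bigg\}\,.
\end{aligned}
\end{equation}

To evaluate the determinant, we separate the vector $\mathbf 1=(1,\ldots,1)^t$, which is
annihilated by $\mathbf L$, from its orthogonal complement. The number
$C_0=\mathbf 1^t\mathbf Y_0\mathbf 1>0$ is the capacitance of the cluster at contact.
Since the graph is connected, the restriction $\mathbf L_\perp$ to the complement has
eigenvalues which grow at least like $|\log\delta|$. By Kirchhoff's matrix-tree theorem
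\cite{LyonsPeres2016},
\begin{equation}
\det\mathbf L_\perp=N\tau\,,\qquad\tau=\sum_{\mathcal T}\prod_{e\in\mathcal T}g_e\,,
\end{equation}
where the sum runs over the spanning trees of the contact graph. The Schur complement of
the entry $\mathbf 1^t\mathbf C\mathbf 1/N$ in $\mathbf C$ is
$\mathbf L_\perp+\mathcal O(1)$. Consequently,
\begin{equation}
\label{eq:trees}
\det\mathbf C=C_0\,\tau\left[1+\mathcal O\!\left(\frac1{|\log\delta|}\right)\right],\qquad
\mathbf b_e^t\mathbf C^{-1}\mathbf b_e=\frac{p_e}{g_e}
\left[1+\mathcal O\!\left(\frac1{|\log\delta|}\right)\right].
\end{equation}
Here, $p_e=g_e\mathbf b_e^t\mathbf L_\perp^{-1}\mathbf b_e=\partial\log\tau/\partial\log g_e$
is the probability that $e$ belongs to a spanning tree drawn with the weight
$\prod g_{e'}$. For two equal spheres, $C_0=2R\log2$ and
$\det\widehat{\mathbf C}\simeq\log2\,\log(1/\mu)$, in agreement with
\cite{SchogerIngold2021}.

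We can now subtract the Drude free energies $\mathcal F_{ij}$ of all isolated pairs. Each
touching pair contributes $\log D_e+\log g_e$ and a constant, so that
\begin{equation}
\label{eq:nonadditive}
\mathcal F-\sum_{i<j}\mathcal F_{ij}=\frac{\kT}2\log\left(\sum_{\mathcal T}
\prod_{e\in E\setminus\mathcal T}\frac1{g_e}\right)+\mathrm{const}
+\mathcal O\!\left(\frac1{|\log\delta|}\right).
\end{equation}
Each product contains $|E|-N+1$ factors, one for every independent cycle of the contact
graph. The non-additive free energy therefore has a finite limit if the graph is a tree,
and it tends to $-\infty$ otherwise. If all gaps are of the same order $L$, it equals
\begin{equation}
\label{eq:loglog}
-\frac{\kT}2\,(|E|-N+1)\log\log\frac RL+\mathcal O(1)\,,
\end{equation}
where $R$ is any of the radii. For the equilateral triangle, the three-body energy is
positive at large distances according to \eqref{eq:ATM}, and it must thus change sign as
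the spheres approach each other. The non-additive Dirichlet term $\Theta$, on the other
hand, always remains finite and non-negative, in line with \cite{Schaden2011}.

As our estimate controls derivatives, it also yields the forces. Differentiating
\eqref{eq:Schur} and using \eqref{eq:split}, we find that the force on sphere $i$ is
\begin{equation}
\label{eq:force_general}
-\nabla_{\mathbf c_i}\mathcal F=\sum_{j\neq i}F_{ij}\,
\frac{\mathbf c_j-\mathbf c_i}{\mathcal L_{ij}}+\mathcal O(1)\,,\qquad
F_{ij}=\frac{\kT}2\left[\frac{\partial\log D_{ij}}{\partial L_{ij}}
+\mathbf b_{ij}^t\mathbf C^{-1}\mathbf b_{ij}\frac{\partial g_{ij}}{\partial L_{ij}}\right].
\end{equation}
The remainder is $-(\kT/2)[\nabla\Theta+\tr(\mathbf C^{-1}\nabla\mathbf Y)]$, which is
bounded uniformly in the gaps. Only the pairs in $E$ give singular terms. From
\eqref{eq:pair_g}, we have $g_e=(R_e/2)\log(R_e/L_e)+\mathcal O(1)$ and
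$\partial g_e/\partial L_e=-R_e/2L_e+\mathcal O(\log(R_e/L_e))$. Together with
\eqref{eq:pair_D} and \eqref{eq:trees}, the attraction across a narrow gap becomes
\begin{equation}
\label{eq:force}
F_e=\frac{\kT}2\left[\frac{\zeta(3)R_e}{4L_e^2}+\frac1{24L_e}
-\frac{p_e\left[1+\mathcal O(1/|\log\delta|)\right]}{L_e\log(R_e/L_e)}\right]+\mathcal O(1)\,.
\end{equation}
The first two terms are those of an isolated pair, for which $p_e=1$. The third term
depends on the whole contact graph, and each contact lying on a cycle has $p_e<1$.
For equal spheres with equal gaps, symmetry and the sum rule $\sum_ep_e=N-1$ give
$p_e=2/3$ for the triangle and $p_e=1/2$ for the tetrahedron. In both cases, the
non-additive force is attractive and diverges like $1/[L\log(R/L)]$.

\section{Conclusions}

The exact solution for two Drude spheres has been extended to any number of spheres in
arbitrary positions, and further to spheres of finite permittivity. Closed paths give the
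scalar determinant and open paths give the capacitance matrix. Both are evaluated by
products of the same reflection matrices, and the same weights make both sums converge
for all disjoint configurations. The number of paths grows exponentially with their
length, so that \eqref{eq:main} is not meant to replace numerical multipole methods.

Close to contact, all singular terms are determined by pair functions and by the network
of contacts. The condition that each sphere remain neutral produces a double logarithm
for each edge of a spanning tree, whereas pairwise summation would assign one to each
contact. This mismatch causes the divergence \eqref{eq:loglog}. The finite constants
$\Theta_0$ and $\mathbf Y_0$ are given here as limits of path sums, and we have not found
closed forms for them when $N\geq3$.

\begin{appendix}

\section{Bounds on the remainders of the short-distance expansion}
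\label{sec:appendix}

In this appendix, we prove the estimate stated below \eqref{eq:split}. The letter $c$
denotes positive constants which depend only on $N$ and $r_\pm$, and $\Omega$ is the region
outside all balls.

\subsection{Variation of one sphere}

We displace sphere $a$ or change its radius and denote the resulting derivative by a dot.
Its surface moves with a normal velocity $V$, where $|V|\leq1$ and the normal $\mathbf n$
points out of the ball. Let $u_i$ be the harmonic function in $\Omega$ which equals
$\delta_{ij}$ on $S_j$ and vanishes at infinity. Let $G_a$, $G_{ab}$ and $G$ be the
Dirichlet Green functions, with singularity $1/|\mathbf x-\mathbf x'|$, outside $B_a$,
outside $B_a\cup B_b$ and in $\Omega$, respectively. Hadamard's variational formulae
\cite{Garabedian1964} read
\begin{align}
\label{eq:Hadamard_C}
\dot C_{ij}&=\frac1{4\pi}\int_{S_a}V\,\partial_nu_i\,\partial_nu_j\,\mathrm dS\,,\\
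\label{eq:Hadamard_G}
\dot G_a(\mathbf x,\mathbf x')&=-\frac1{4\pi}\int_{S_a}V(\mathbf z)\,
\partial_nG_a(\mathbf x,\mathbf z)\,\partial_nG_a(\mathbf x',\mathbf z)\,\mathrm dS_{\mathbf z}\,.
\end{align}

To vary $D$, we take the Schur complement of the block $aa$ in $1+\mathcal K$. Its
quadratic form is $\|u\|^2-\|P_au\|^2$ with $u=\sum_{b\neq a}f_b$. This is the energy of the
charges on $\Sigma=\bigcup_{b\neq a}S_b$ evaluated with the kernel $G_a$. Hence,
$D=\det(\mathcal G_0^{-1}\mathcal G_a)$, where $\mathcal G_a$ is the integral operator on
$\Sigma$ with kernel $G_a$, and $\mathcal G_0$ is the block-diagonal Coulomb operator on
$\Sigma$. The latter does not depend on sphere $a$, so that
$\dot D/D=\tr(\mathcal G_a^{-1}\dot{\mathcal G}_a)$.

The difference $\Gamma=G_a-G$ is harmonic in $\Omega$, vanishes on $S_a$ and equals $G_a$
on $\Sigma$. By uniqueness,
$\Gamma(\mathbf x,\mathbf x')=\int_\Sigma G_a(\mathbf x,\cdot)\,
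\mathcal G_a^{-1}G_a(\cdot,\mathbf x')\,\mathrm dS$. Inserting \eqref{eq:Hadamard_G} into
the trace, we obtain
\begin{equation}
\frac{\dot D}D=-\frac1{4\pi}\int_{S_a}V\wp\,\mathrm dS\,,\qquad
\wp(\mathbf z)=\lim_{t\to0^+}\frac{\Gamma(\mathbf z+t\mathbf n,\mathbf z+t\mathbf n)}{t^2}\,.
\end{equation}
The same formula holds for $D_{ab}$ with a function $\wp_b$ derived from
$\Gamma_b=G_a-G_{ab}$. Therefore,
\begin{equation}
\label{eq:Theta_dot}
\dot\Theta=\frac1{4\pi}\int_{S_a}V\Big(\sum_{b\neq a}\wp_b-\wp\Big)\,\mathrm dS\,.
\end{equation}

\subsection{Harmonic functions in a narrow gap}

Set $d=r_-/7$. A point $\mathbf z\in S_a$ lies within a distance $d$ of at most one other
ball. Otherwise, there would be three disjoint balls of radius $r_-$ with centres within
$r_-+d$ of $\mathbf z$. The sum of the three squared distances between these centres would
be at least $12r_-^2$ and at most $9(r_-+d)^2$, which is impossible.

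Let $h(\mathbf z)$ be the smaller of $d$ and the distance from $\mathbf z$ to the nearest
other ball. If $\vartheta$ is the polar angle of $\mathbf z$ measured from the direction
towards $\mathbf c_b$, then
$|\mathbf z-\mathbf c_b|^2\geq R_b^2+4R_a^2\sin^2(\vartheta/2)$. The distance from
$\mathbf z$ to $B_b$ is thus at least $c\vartheta^2$, and
\begin{equation}
\label{eq:integrable}
\int_{S_a}h^{-1/2}\,\mathrm dS\leq c\,.
\end{equation}

Next, we need a barrier estimate. Consider the exterior of some of the balls, including
$B_a$, and its part within a distance $s\leq r_-$ of $\mathbf z\in S_a$. Let $v$ be
harmonic there with $|v|\leq v_0$, and let it vanish on the surfaces of these balls. With
$\mathbf p=\mathbf z-s\mathbf n/4$, the harmonic function
$\psi=1-s/(4|\mathbf x-\mathbf p|)$ is non-negative outside $B_a$ and at least $2/3$ for
$|\mathbf x-\mathbf z|=s$. The maximum principle gives $|v|\leq3v_0\psi/2$, and in
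particular
\begin{equation}
\label{eq:barrier}
|v(\mathbf z+t\mathbf n)|\leq\frac{6v_0t}s\,,\qquad
|\partial_nv(\mathbf z)|\leq\frac{6v_0}s\,.
\end{equation}
Applying this to $u_i-\delta_{ia}$ with $s=h$, we find
\begin{equation}
\label{eq:large}
|\partial_nu_i(\mathbf z)|\leq6/h\,.
\end{equation}

Now suppose that $h<d$, and let $B_b$ be the ball at distance $h$ from $\mathbf z$. If $v$
is harmonic in $\Omega$, satisfies $|v|\leq1$ and vanishes on both $S_a$ and $S_b$, we claim
that
\begin{equation}
\label{eq:small}
|\partial_nv(\mathbf z)|\leq c\,h^{1/2}\,.
\end{equation}
To see this, set $s=\sqrt{hd}/4$ and
$\rho(\mathbf x)=|\mathbf x-\mathbf c_a|+|\mathbf x-\mathbf c_b|-R_a-R_b$. This function is
non-negative everywhere and equals $h$ at $\mathbf z$. Within a distance $s$ of
$\mathbf z$, its Hessian is bounded by $4/r_-$. For $|\boldsymbol\xi|\leq s$, it follows that
\begin{equation}
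\rho(\mathbf z+\boldsymbol\xi)\leq\rho(\mathbf z+\boldsymbol\xi)+\rho(\mathbf z-\boldsymbol\xi)
\leq2h+4s^2/r_-\leq3h\,.
\end{equation}
Every point of $\Omega$ within a distance $s$ of $\mathbf z$ is therefore within $3h$ of
$S_a$. Its nearest point on $S_a$ lies within $2s\leq d/2$ of $\mathbf z$, so that
\eqref{eq:barrier} can be applied there with the radius $d/2$. This gives $|v|\leq36h/d$
within the distance $s$ of $\mathbf z$. A second application of \eqref{eq:barrier}, now at
$\mathbf z$ with the radius $s$, proves \eqref{eq:small}.

\subsection{Bounds on the derivatives}

We start with $\Theta$. For fixed $\mathbf x'\in\Omega$, the function $\Gamma_b$ vanishes
on $S_a$, equals $G_a$ on $S_b$, and lies between $0$ and $G_a$ on the other spheres. The
maximum principle thus gives $\Gamma_b\leq\Gamma\leq\sum_{b'}\Gamma_{b'}$, and the same
inequalities hold for $\wp_b$ and $\wp$. If $b^*$ labels a ball nearest to $\mathbf z$, then
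\begin{equation}
\label{eq:subadditive}
0\leq\sum_{b\neq a}\wp_b-\wp\leq\sum_{b\neq a,b^*}\wp_b\,.
\end{equation}
All balls in the last sum are farther than $d$ from $\mathbf z$. For them, the maximum
principle yields $0\leq\Gamma_b\leq2/d$ when both arguments lie within $d/2$ of
$\mathbf z$. Using \eqref{eq:barrier} in each argument, we get $\wp_b\leq288/d^3$, and
\eqref{eq:Theta_dot} gives $|\dot\Theta|\leq c$.

For $V=1$, equations \eqref{eq:Theta_dot} and \eqref{eq:subadditive} show that $\Theta$ does
not decrease when a radius grows. When all radii tend to zero, so does $\Xi$, and hence
$\Theta$. Therefore, $\Theta\geq0$.

For $\mathbf Y$, it suffices to treat the row sums and the off-diagonal elements. The row
sums are those of $\mathbf C$. By \eqref{eq:Hadamard_C}, their derivatives involve the
product $\partial_nu_i\,\partial_nu$ with $u=\sum_ju_j$. The function $1-u$ lies between
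zero and one and vanishes on all spheres. By \eqref{eq:barrier}, \eqref{eq:large} and
\eqref{eq:small}, the product is at most $ch^{-1/2}$ in modulus, and
\eqref{eq:integrable} bounds its integral.

For $i\neq j$, we have $Y_{ij}=C_{ij}+g_{ij}$. Let $\tilde u_i$ and $\tilde u_j$ be the
potentials of the isolated pair, which also obey \eqref{eq:large} if $a\in\{i,j\}$. Then
\begin{equation}
\label{eq:Y_dot}
\dot Y_{ij}=\frac1{4\pi}\int_{S_a}V\left(\partial_nu_i\,\partial_nu_j
-\partial_n\tilde u_i\,\partial_n\tilde u_j\right)\mathrm dS\,,
\end{equation}
where the second product is absent unless $a\in\{i,j\}$. At points with $h=d$, the
integrand is bounded by \eqref{eq:large}. At points with $h<d$, let $B_b$ be the nearby
ball. There are two cases.

If $\{a,b\}\neq\{i,j\}$, one of the functions $u_i$ and $u_j$ vanishes on both $S_a$ and
$S_b$. The first product is then at most $ch^{-1/2}$ in modulus. If the second product is
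present, the partner of $a$ in the pair is farther away than $d$, and this product is
bounded.

If $\{a,b\}=\{i,j\}$, the differences $u_i-\tilde u_i$ and $u_j-\tilde u_j$ vanish on both
spheres and satisfy \eqref{eq:small}. Writing the bracket in \eqref{eq:Y_dot} as
$\partial_n(u_i-\tilde u_i)\,\partial_nu_j+\partial_n\tilde u_i\,\partial_n(u_j-\tilde u_j)$,
we again obtain the bound $ch^{-1/2}$.

In both cases, \eqref{eq:integrable} gives $|\dot Y_{ij}|\leq c$, which completes the proof.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{Feinberg2001}
J.~Feinberg, A.~Mann and M.~Revzen,
\emph{Casimir effect: The classical limit},
Ann. Phys. (N.Y.) \textbf{288}, 103 (2001).

\bibitem{BimonteEmig2012}
G.~Bimonte and T.~Emig,
\emph{Exact results for classical Casimir interactions: Dirichlet and Drude model in the
sphere-sphere and sphere-plane geometry},
Phys. Rev. Lett. \textbf{109}, 160403 (2012).

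\bibitem{Zhao2013}
R.~Zhao, Y.~Luo, A.~I. Fern\'andez-Dom\'inguez and J.~B. Pendry,
\emph{Description of van der Waals interactions using transformation optics},
Phys. Rev. Lett. \textbf{111}, 033602 (2013).

\bibitem{SchogerIngold2021}
T.~Schoger and G.-L. Ingold,
\emph{Classical Casimir free energy for two Drude spheres of arbitrary radii: A plane-wave
approach},
SciPost Phys. Core \textbf{4}, 011 (2021), arXiv:2009.14090.

\bibitem{Schoger2022}
T.~Schoger, B.~Spreng, G.-L. Ingold, P.~A. Maia~Neto and S.~Reynaud,
\emph{Universal Casimir interaction between two dielectric spheres in salted water},
Phys. Rev. Lett. \textbf{128}, 230602 (2022).

\bibitem{Emig2007}
T.~Emig, N.~Graham, R.~L. Jaffe and M.~Kardar,
\emph{Casimir forces between arbitrary compact objects},
Phys. Rev. Lett. \textbf{99}, 170403 (2007).

\bibitem{Rahi2009}
S.~J. Rahi, T.~Emig, N.~Graham, R.~L. Jaffe and M.~Kardar,
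\emph{Scattering theory approach to electrodynamic Casimir forces},
Phys. Rev. D \textbf{80}, 085021 (2009).

\bibitem{Bulgac2006}
A.~Bulgac, P.~Magierski and A.~Wirzba,
\emph{Scalar Casimir effect between Dirichlet spheres or a plate and a sphere},
Phys. Rev. D \textbf{73}, 025007 (2006).

\bibitem{Babington2009}
J.~Babington and S.~Scheel,
\emph{Casimir forces in multi-sphere configurations},
arXiv:0909.3285 (2009).

\bibitem{Varela2011}
J.~Varela, A.~W. Rodriguez, A.~P. McCauley and S.~G. Johnson,
\emph{Casimir micro-sphere diclusters and three-body effects in fluids},
Phys. Rev. A \textbf{83}, 042516 (2011).

\bibitem{Fosco2016}
C.~D. Fosco, F.~C. Lombardo and F.~D. Mazzitelli,
\emph{Casimir free energy at high temperatures: Grounded versus isolated conductors},
Phys. Rev. D \textbf{93}, 125015 (2016).

\bibitem{GLZ2004}
L.~Guillop\'e, K.~K. Lin and M.~Zworski,
\emph{The Selberg zeta function for convex co-compact Schottky groups},
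Commun. Math. Phys. \textbf{245}, 149 (2004).

\bibitem{Guillarmou2009}
C.~Guillarmou,
\emph{Generalized Krein formula and determinants for even dimensional Poincar\'e-Einstein
manifolds},
arXiv:math/0512173 (2005).

\bibitem{Jia2026}
H.~F. Jia,
\emph{Vacuum correlation measures as CFT partition functions},
arXiv:2611.34922 (2026).

\bibitem{Schaden2011}
M.~Schaden,
\emph{Irreducible many-body Casimir energies of intersecting objects},
EPL \textbf{94}, 41001 (2011).

\bibitem{Qin2016}
J.~Qin, N.~W. Krapf and T.~A. Witten,
\emph{Singular electrostatic energy of nanoparticle clusters},
Phys. Rev. E \textbf{93}, 022603 (2016), arXiv:1601.01772.

\bibitem{Hardy1949}
G.~H. Hardy,
\emph{Divergent Series},
Clarendon Press, Oxford (1949).

\bibitem{AxilrodTeller1943}
B.~M. Axilrod and E.~Teller,
\emph{Interaction of the van der Waals type between three atoms},
J. Chem. Phys. \textbf{11}, 299 (1943).

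\bibitem{Lindell1992}
I.~V. Lindell,
\emph{Electrostatic image theory for the dielectric sphere},
Radio Sci. \textbf{27}, 1 (1992).

\bibitem{LyonsPeres2016}
R.~Lyons and Y.~Peres,
\emph{Probability on Trees and Networks},
Cambridge University Press, Cambridge (2016).

\bibitem{Garabedian1964}
P.~R. Garabedian,
\emph{Partial Differential Equations},
Wiley, New York, Chap.~15 (1964).

\end{thebibliography}

\end{document}
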